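\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[left=2cm,right=2cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\pz}{\partial_z}
\newcommand{\mT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\LA}{\mathcal L_{\mathrm A}}
\newcommand{\LM}{\mathcal L_{\mathrm M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\az}{\mathfrak a_z}
\newcommand{\nc}{\nabla\!\cdot\!}
\newcommand{\nch}{\nabla_h\!\cdot\!}
\newcommand{\cn}{\!\cdot\!\nabla}
\newcommand{\Vb}{\overline V}
\newcommand{\Vt}{\widetilde V}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Sharp Convergence Rates and Uniform Bounds for the Low Mach and Alfv\'en Number Limit of Compressible Ideal Magnetohydrodynamics with Independent Small Parameters}
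\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Well-prepared periodic solutions of compressible ideal magnetohydrodynamics are studied as the Mach number $\ep$ and the Alfv\'en number $\delta\le\ep$ tend to zero. Cheng, Ju and Schochet obtained uniform $H^n$ bounds and convergence rates when $\delta\ge c\,\ep^{1+1/(n-1)}$. In that range the optimal rates are determined: everything except the shear Alfv\'en waves converges at the rate $\ep$ in $H^{n-1}$. The rate $\ep$ in $L^2$ is shown to need no relation between the parameters. Uniform existence, a uniform $C^1$ bound and the rate $\ep$ in $H^1$ are proven for all well-prepared data when $\delta\ge c\,\ep^2$, and for all $\delta\le\ep$ when the second time derivative is initially $O(\ep^{-2})$. Two examples limit further extensions. Phase mixing shows that the original restriction is necessary for the $H^n$ bound. Resonant absorption shows that well-preparedness alone does not give the $C^1$ bound when $\delta\ll\ep^3$.
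\end{abstract}

\section{Introduction}

A slightly compressible plasma in a strong uniform magnetic field evolves on three time scales: the Alfv\'en number $\delta$, the Mach number $\ep$, and the time scale $1$ of the flow. Cheng, Ju and Schochet developed a theory of such three-scale singular limits in \cite{CJS18}, and obtained convergence rates for ideal magnetohydrodynamics (MHD) in \cite{CJS21}. For well-prepared data in $H^n$, $n\ge3$, their main result \cite[Theorem 1]{CJS21} assumes that
\begin{equation}\label{eq:old}
\delta\ge c\,\ep^{1+\frac1{n-1}},
\end{equation}
and several of its rates deteriorate as the parameters separate. In this paper we find the optimal rates and examine how far \eqref{eq:old} can be relaxed.

Write the density as $\rho=1+\ep r$ and the magnetic field as $B=e_z+\delta b$, and let $D_t=\pt+u\cn$. The equations for $V=(r,u,b)$ on $\mT^3=(\mathbb R/2\pi\mathbb Z)^3$ are
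\begin{equation}\label{eq:mhd}
\begin{aligned}
\rho^{-1}p'(\rho)D_tr+\ep^{-1}p'(\rho)\nc u&=0,\\
\rho D_tu+\ep^{-1}p'(\rho)\nabla r+\tfrac12\nabla|b|^2-b\cn b&=\delta^{-1}(\pz b-\nabla b_3),\\
D_tb+(\nc u)b-b\cn u&=\delta^{-1}(\pz u-e_z\nc u),\qquad \nc b=0.
\end{aligned}
\end{equation}
The pressure law $p$ is smooth, with $p'>0$ and $p'(1)=1$. Since the case $\delta\ge\ep$ is covered by the classical theory \cite{KM81}, we assume that
\[
\mu:=\delta/\ep\le1 .
\]
The large terms of \eqref{eq:mhd} are $\delta^{-1}\cL V$, where
\[
\cL V=(\LA+\mu\LM)V:=\big(-\mu\nc u,\ \ \pz b-\nabla(b_3+\mu r),\ \ \pz u-e_z\nc u\big).
\]

We denote the $H^j$ norm by $\|\cdot\|_j$, the $x,y$ components of a vector by the subscript $h$, the average over $\mT^3$ by $\operatorname{av}$, and the average in $z$ by $\az$. The horizontal Leray projection is $\cP=I-\nabla_h\Delta_h^{-1}\nabla_h\cdot{}$. The \emph{shear Alfv\'en part} $V^A$ of $V$ has the components
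\[
u_h^A=(1-\az)\cP u_h,\qquad b_h^A=(1-\az)\cP b_h,\qquad r^A=u_3^A=b_3^A=0 .
\]
As in \cite{CJS21}, the initial data $V^0$ may depend on the parameters and are well prepared:
\begin{equation}\label{eq:wp}
\nc b^0=0,\qquad \|V^0\|_n\le M,\qquad \|\cL V^0\|_{n-1}\le M\delta .
\end{equation}
We compare $V$ with the $z$-independent solution $\Vb$ of the limit system
\begin{equation}\label{eq:lim}
\begin{gathered}
\cP(\bar D_t\bar u_h-\bar b\cn\bar b_h)=0,\qquad \bar D_t\bar b_h=\bar b\cn\bar u_h,\qquad \nch\bar u_h=\nch\bar b_h=0,\\
(1+\mu^2)\bar D_t\bar r+\mu\,\bar b\cn\bar u_3=0,\qquad \bar D_t\bar u_3+\mu\,\bar b\cn\bar r=0,\qquad \bar b_3=\operatorname{av}(b_3^0+\mu r^0)-\mu\bar r .
\end{gathered}
\end{equation}
Here $\bar D_t=\pt+\bar u\cn$, and initially $(\bar r,\bar u_h,\bar u_3,\bar b_h)=\az(r^0,\cP u_h^0,u_3^0,b_h^0)$. Keeping $\mu$ in \eqref{eq:lim} incorporates the correctors of \cite{CJS21}. Replacing it by its limit $\mu_{\lim}$ changes $\Vb$ by $O(|\mu-\mu_{\lim}|)$ in $H^{n-1}$.

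\begin{thm}\label{thm:main}
Let $n\ge3$ be an integer and $M\ge1$. There are positive $T,\ep_0,C$, depending only on $n$, $M$ and $p$, such that the following hold for all $0<\delta\le\ep\le\ep_0$ and all data satisfying \eqref{eq:wp}.
\begin{description}
\item[Unconditional Convergence.] Every $C^1$ solution of \eqref{eq:mhd} on an interval $[0,T_1]\subset[0,T]$ with $\frac12\le\rho\le2$ satisfies
\begin{equation}\label{eq:L2}
\|V-\Vb\|_0\le C\ep .
\end{equation}
So does, for almost every $t$, every bounded weak solution of the conservative form of \eqref{eq:mhd} with $\frac12\le\rho\le2$ whose energy does not exceed its initial value.

\item[Uniform Existence.] Assume in addition that
\begin{equation}\label{eq:cond}
\text{either}\quad\text{\rm(a)}\ \ \delta\ge\ep^2/M,\qquad\text{or}\quad\text{\rm(b)}\ \ n\ge4\ \text{ and }\ \ep^2\|\pt^2V(0)\|_1\le M,
\end{equation}
where $\pt^2V(0)$ is computed from \eqref{eq:mhd}. Then the solution exists in $C([0,T];H^n)$, and on $[0,T]$
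\begin{gather}
\|V\|_{W^{1,\infty}}+\ep\|\pt V\|_{L^\infty}\le C,\label{eq:lip}\\
\|V\|_2\le C,\qquad \|V\|_j\le C(1+\delta\mu^{-j}),\quad j=0,\dots,n.\label{eq:sob}
\end{gather}

\item[Rate of Convergence.] Under \eqref{eq:cond}, on $[0,T]$,
\begin{align}
\|V^A\|_j+\|\cL V\|_j&\le C\delta\mu^{-j},&&j=0,\dots,n-1,\label{eq:rA}\\
\|V-\Vb\|_j&\le C\delta\mu^{-j}=C\ep\mu^{1-j},&&j=1,\dots,n-1,\label{eq:rall}\\
\|V-\Vb-V^A\|_j&\le C\ep,&&\text{if }1\le j\le n-1\text{ and }\delta\ge\ep^{1+1/j}/M.\label{eq:rest}
\end{align}
\end{description}
\end{thm}

\begin{thm}\label{thm:sharp}
There are two families of smooth data, each satisfying \eqref{eq:wp} for every $n$ with $M$ independent of the parameters, that have the following properties.
\begin{description}
\item[Phase Mixing.] The first family is defined for all small $\ep$ and all $\delta\le\ep$. For every $T>0$ and integer $j\ge0$ there is $c>0$ such that, for $\ep\le c$, any $C^1$ solution on $[0,T]$ with $\frac12\le\rho\le2$ satisfies
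$\sup_{[0,T]}\|V^A\|_j\ge c\,\delta\mu^{-j}$.
\item[Resonant Absorption.] The second family is defined along any given sequence with $\ep\to0$ and $\delta/\ep^3\to0$. For every $T>0$ and $C>0$, only finitely many of its solutions exist on $[0,T]$ and satisfy \eqref{eq:lip} there.
\end{description}
\end{thm}

In the range \eqref{eq:old}, estimate \eqref{eq:rest} holds with $j=n-1$. The rates in \cite{CJS21} are $\ep\mu^{1-j}$ in $H^j$ for the intermediate modes $(1-\az)(r,u_3)$, and $\ep\mu^{-\max(n-5,0)}$ in $H^{n-2}$ for $\az(r,u_3)$. At the endpoint of \eqref{eq:old} these are $\ep^{1/(n-1)}$ in $H^{n-1}$ and, for $n\ge5$, $\ep^{4/(n-1)}$ in $H^{n-2}$. Both now become $\ep$ in $H^{n-1}$. Neither this order nor this norm can be improved, as the data $r^0=\ep k^{1-n}\sin(kx)\sin z$, $u^0=b^0=0$, with integers $1\le k\le1/\ep$, show at $t=0$. Estimate \eqref{eq:rA} was proven under \eqref{eq:old} in \cite[\S3.1]{CJS21}. Theorem~\ref{thm:sharp} shows that it and \eqref{eq:rall} are sharp throughout the range (a).

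Together the two theorems identify when Sobolev bounds hold. For $2\le j\le n$, the solutions with data satisfying \eqref{eq:wp} are uniformly bounded in $H^j$ on a fixed time interval \emph{if and only if} $\delta\ge c\,\ep^{1+1/(j-1)}$. Thus \eqref{eq:old} is necessary for the $H^n$ bound, but not for uniform existence or convergence.

Case (b) involves no relation between the parameters. Any smooth well-prepared data can be made to satisfy it by an $O(\delta)$ change (Lemma~\ref{lem:data}), and the second example shows that it cannot simply be deleted. Two questions remain open. We do not know whether \eqref{eq:wp} alone implies \eqref{eq:lip} when $c\,\ep^3\le\delta\ll\ep^2$, or whether the time of existence can tend to zero when \eqref{eq:lip} fails.

The main difficulty is that the Alfv\'en speed depends on the density, so Alfv\'en waves develop horizontal oscillations of wavelength $\mu$. Outside the range \eqref{eq:old} we therefore let the higher norms grow. Our hypotheses yield a uniform bound in $H^2$, half a derivative less than the Sobolev embedding needs for \eqref{eq:lip}. We make up the difference with an extra derivative along the magnetic field. For the intermediate modes that derivative comes from an indefinite energy in which all large terms cancel (\S\ref{sec:ac}). The rates are proven in \S\ref{sec:rate}, where \eqref{eq:rest} uses a variant of the time-integration method of \cite{Ch14,CJS21}. Theorem~\ref{thm:sharp} is proven in \S\ref{sec:sharp}.

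Preparing data by bounding several time derivatives goes back to Kreiss; see \cite{BK82}. Schochet and Xu \cite{SX20,SX22} treat three-scale limits with less prepared data, including arbitrary data for a special class of systems. Duch\^ene, Duran and Msheik \cite{DDM} also let high norms grow while controlling the Lipschitz norm. Their spectral separation hypothesis excludes $\cL$, whose Alfv\'en frequency does not grow with the horizontal wave number. The two mechanisms in Theorem~\ref{thm:sharp} are well known in plasma physics \cite{HP83,CH74}, and the first example realizes in MHD the model problem of \cite[\S2]{CJS18}.

\section{The Large Operator and the Initial Data}\label{sec:op}

Put $\pa_0=\ep\pt$, $D=(\pa_0,\nabla)$, $E_k[U]=\sum_{|\alpha|\le k}\|D^\alpha U\|_0$ and $E_k=E_k[V]$. By a \emph{coefficient} we mean a function of $(V,\ep,\mu)$ that is smooth up to $\ep=0$ and $\mu=0$. System \eqref{eq:mhd} has the form
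\begin{equation}\label{eq:sys}
\pt V+N=\delta^{-1}\cL V,\qquad N=N(V):=\sum_{i=0}^3\cA_i(V)\pa_iV .
\end{equation}
The $\cA_i$ are symmetric matrices of coefficients, $A_0:=I+\ep\cA_0=\operatorname{diag}(p'/\rho,\rho I,I)$, and $\cL$ is skew-adjoint. Suppose that $|V|+|DV|\le K$ and $\frac12\le\rho\le2$. Differentiating $\int A_0U\cdot U$ shows that
\begin{equation}\label{eq:lin}
\pt U+\sum_i\cA_i(V)\pa_iU-\delta^{-1}\cL U=F\quad\text{implies}\quad
\|U(t)\|_0\le Ce^{C_Kt}\Big(\|U(0)\|_0+\int_0^t\|F\|_0\Big).
\end{equation}
We use the Sobolev product estimates and Moser inequalities of \cite[Chapter 2]{Ma84} freely.

\begin{lem}\label{lem:op}
Let $U=(r,u,b)$ with $\nc b=0$, and let $\xi$ be the Fourier variable.
\begin{enumerate}
\item For $0\le\mu\le1$,
\begin{equation}\label{eq:id}
\|\cL U\|_0^2=\mu^2\|\nc u\|_0^2+\|\nabla(b_3+\mu r)\|_0^2+\|\pz b\|_0^2+\|\pz u_h\|_0^2+\|\nch u_h\|_0^2 .
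\end{equation}
In particular $\|U^A\|_j+\|\pz U^A\|_j+\mu\|\pz U\|_j\le C\|\cL U\|_j$.
\item The nonzero eigenvalues of $\LA$ have modulus at least one.
\item Let $0<\mu\le\frac12$. Then $U=\Pi U+\Pi_fU+\Pi_+U+\Pi_-U$, where these Fourier multipliers are mutually orthogonal projections commuting with $\cL$, and
\[
\Pi_+U+\Pi_-U=U^A,\quad \cL\Pi_\pm=\pm\pz\Pi_\pm,\quad \|\Pi_fU\|_j\le C\|\cL^jU\|_0,\quad \|\cL\Pi U\|_0\le\mu\|\pz\Pi U\|_0 .
\]
Moreover, every $F=(F_r,F_u,F_b)$ with $\az F=0$ satisfies
\begin{equation}\label{eq:gain}
\|\Pi F\|_j\le C\|(F_r,F_{u_3},F_{b_3})\|_j+C\mu\|\pz(F_{u_h},F_{b_h})\|_{j-1}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Identity \eqref{eq:id} holds because $\pz b$ is orthogonal to gradients.

The operator $\cL$ annihilates fields $(0,0,\nabla\phi)$. On fields with $\nc b=0$ its eigenvalues are $\pm i\xi_3$, $\pm i\omega_f$ and $\pm i\omega_s$, where $\omega_f\ge\omega_s\ge0$ solve the magnetosonic dispersion relation
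\[
\omega^4-(1+\mu^2)|\xi|^2\omega^2+\mu^2\xi_3^2|\xi|^2=0 .
\]
The left side is nonpositive at $\omega=|\xi|$, and $\omega_f\omega_s=\mu|\xi_3||\xi|$. Hence $\omega_f\ge|\xi|$ and $\omega_s\le\mu|\xi_3|$. Taking $\mu=0$ gives part 2.

For $\xi_3\ne0$ let $\Pi_\pm$ project onto the vectors with $r=u_3=b_3=\xi_h\cdot u_h=0$ and $b_h=\pm u_h$. For $\xi_3=0$ let $\Pi_\pm=0$. Let $\Pi$ project onto the span of the eigenvectors with $\xi\cdot b=0$ whose eigenvalues have modulus at most $\mu|\xi_3|$. Let $\Pi_f$ project onto the remaining vectors with $\xi\cdot b=0$, on which the eigenvalues are $\pm i\omega_f$. This gives all of part 3 except \eqref{eq:gain}.

Let $U$ be a single mode with $\xi_3\ne0$ in the range of $\Pi$. By \eqref{eq:id}, each of $|\xi_3u_h|$, $|\xi_h\cdot u_h|$, $|\xi_3b_h|$ and $|\xi_h\cdot b_h|=|\xi_3b_3|$ is at most $\mu|\xi_3||U|$. Since $U^A=0$, both $u_h$ and $b_h$ are multiples of $\xi_h$. Therefore $|\xi|(|u_h|+|b_h|)\le C\mu|\xi_3||U|$, and \eqref{eq:gain} follows by duality.
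\end{proof}

Let $\mathbb P^0$ be the orthogonal projection onto the kernel of $\LA$.

\begin{lem}\label{lem:data}
Data satisfying \eqref{eq:wp} obey
\begin{equation}\label{eq:data}
\|\pz V^0\|_{n-1}+\|V^0-\Vb(0)\|_{n-1}\le C\ep,\qquad \|(\delta\pt)^iV(0)\|_{n-i}\le C\delta,\quad i=1,\dots,n .
\end{equation}
If \eqref{eq:wp} holds with $n+1$ in place of $n\ge4$ and $\ep$ is small, then there is $V^1$ bounded in $H^n$ such that $V^0+\delta V^1$ satisfies \eqref{eq:wp} and \eqref{eq:cond}{\rm(b)}, with a larger $M$ independent of the parameters.
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:id} and Poincar\'e's inequality. The second follows by induction, on applying $(\delta\pt)^{i-1}$ to $A_0\,\delta\pt V=\cL V-\delta\sum_{k\ge1}\cA_k\pa_kV$.

For the last claim let $U=\pt V(0)$, which is now bounded in $H^n$. Since $A_0=I+O(\ep)$, a Neumann series gives $U_1\in\ker\LA$, bounded in $H^n$, with $\mathbb P^0A_0(U_1-U)=0$. Let $V^1\perp\ker\LA$ solve $\LA V^1=A_0(U_1-U)$. By Lemma~\ref{lem:op} it is bounded in $H^n$. Its $r$ component vanishes and its $b$ component is divergence free. For the new data $\pt V(0)=U_1+O(\mu)$ in $H^{n-1}$, so $\cL\pt V(0)=O(\mu)$ in $H^{n-2}$. The time derivative of \eqref{eq:sys} then gives $\|\pt^2V(0)\|_{n-2}\le C/\ep$.
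\end{proof}

\section{Uniform Estimates}\label{sec:unif}

Two horizontal derivatives in $L^2$ fail by a logarithm to control the gradient. To avoid that loss we use a slowly varying weight, in the spirit of frequency envelopes \cite{Tao}. For $k=1,2$ let $\Lambda_k$ be the Fourier multiplier with symbol
\[
m_k(\xi)=\frac{|\xi|^{k+1/4}}{1+\mu^{1/4}|\xi|^{1/2}},
\]
and define
\[
\|f\|_{Y_k}=\|(1+\Lambda_k)f\|_0,\qquad \tn f_k=\|f\|_{Y_k}+\|\pz f\|_{Y_k}+\mu\|f\|_{k+1}.
\]
Since $m_k\le|\xi|^{k+1/4}$ and $m_k\le\mu^{-1/4}|\xi|^{k-1/4}\le\mu^{-1}|\xi|^{k-1}+|\xi|^k$,
\begin{equation}\label{eq:Y}
\|f\|_{Y_k}\le C\|f\|_{k+1},\qquad \|f\|_{Y_k}\le C(\mu^{-1}\|f\|_{k-1}+\|f\|_k).
\end{equation}
The other properties of these norms are collected in Lemma~\ref{lem:calc}. The next theorem does not require \eqref{eq:wp}, and it allows intermediate modes of size one.

\begin{thm}\label{thm:exist}
For every $M$ there are positive $T,\ep_0,C$ with the following property. If $0<\delta\le\ep\le\ep_0$, $\nc b^0=0$ and
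\begin{equation}\label{eq:hyp}
\|V^0\|_3+\|\pa_0V(0)\|_2+\|\pa_0^2V(0)\|_1+\|\pz V^0\|_{Y_2}\le M,
\end{equation}
then the solution of \eqref{eq:mhd} exists on $[0,T]$, satisfies \eqref{eq:lip}, and obeys
\[
Z:=\tn V_2+\|\pa_0V\|_{Y_1}+\|\pa_0V\|_{L^\infty}+E_2+\mu E_3\le C .
\]
\end{thm}

Conditions \eqref{eq:wp} and \eqref{eq:cond} imply \eqref{eq:hyp} with a larger $M$. In case (a), \eqref{eq:data} and \eqref{eq:Y} bound the last two terms of \eqref{eq:hyp} by $C\ep^2/\delta$. In case (b) the last term is at most $C\|\pz V^0\|_3$.

We prove Theorem~\ref{thm:exist} in \S\S\ref{sec:en}--\ref{sec:ac} by a continuity argument. For fixed parameters an $H^n$ solution exists locally, and it continues as long as its $C^1$ norm is bounded and $\frac12\le\rho\le2$ \cite[Theorems 2.1, 2.2]{Ma84}. We may assume that it is smooth, by approximating the data with the parameters fixed. Lemma~\ref{lem:calc} gives $|V|+|DV|\le CZ$. Applying $\delta\pa_0^2$ to \eqref{eq:sys} gives $\mu\|\pa_0^3V(0)\|_0\le C$, so $Z(0)\le C$.

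Assume that $Z\le K$ on $[0,T_1]\subset[0,T]$. Constants $C_K$ may depend on $K$, and constants $C$ may not. We take $T$ and $\ep_0$ so small that $(T^{1/2}+\ep_0)C_K\le1$ for each of the finitely many constants $C_K$ below. It suffices to prove that $Z\le C$ on $[0,T_1]$, since we can then choose $K=2C$. By Lemma~\ref{lem:calc}, every coefficient $\phi$ satisfies $\tn\phi_2\le C_K$.

\subsection{Dynamic estimates for the full system}\label{sec:en}

The function $D^\alpha V$ solves the equation in \eqref{eq:lin} with $F=-\sum_i[D^\alpha,\cA_i]\pa_iV$. For $|\alpha|\le2$ we have $\|F\|_0\le C_K$, so $E_2\le C$. For $|\alpha|=3$ we have $\|F\|_0\le C_K(\mu^{-1}+\|D^2V\|_{L^4}^2)$.

Let $w$ be a component of $DV$. Integration by parts gives
\[
\int_0^t\!\!\int(\pa_0w)^4=-3\int_0^t\!\!\int w(\pa_0w)^2\pa_0^2w+\ep\Big[\int w(\pa_0w)^3\Big]_0^t,
\]
and the same identity holds for spatial derivatives without the last term. That term is at most $C_K\mu^{-3/2}$, because $\|f\|_{L^3}^2\le C\|f\|_0\|f\|_1$. The Cauchy--Schwarz inequality now yields $\int_0^t\|D^2V\|_{L^4}^4\le C_K\mu^{-2}$. Hence $\int_0^t\|F\|_0\le C_Kt^{1/2}\mu^{-1}$, and $\mu E_3\le C$.

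Finally, $\Lambda_2V$ solves the same equation with $F=-\sum_i[\Lambda_2,\cA_i]\pa_iV$, and $\|F\|_0\le C_K$ by \eqref{eq:comm}. Using also \eqref{eq:Y}, we have shown that
\begin{equation}\label{eq:step1}
E_2+\mu E_3+\|V\|_{Y_2}+\mu\|DV\|_{Y_2}\le C .
\end{equation}
In particular every coefficient satisfies $\|\phi\|_{Y_2}\le C$.

\subsection{Static estimates}

Write \eqref{eq:sys} as
\begin{equation}\label{eq:stat}
\LA V=\mu(\pa_0V-\LM V+\ep N).
\end{equation}
For $k\le2$ we have $E_k[N]\le C_KE_{k+1}$. Hence $E_1[\LA V]\le C\mu$ and $E_2[\LA V]\le C$, and \eqref{eq:Y} gives $\|\LA V\|_{Y_2}+\|\LA\pa_0V\|_{Y_1}\le C$. By parts 1 and 2 of Lemma~\ref{lem:op}, applied to $\LA$,
\begin{equation}\label{eq:step2}
\|(\pz u_h,\pz b,\nch u_h,\nabla b_3)\|_{Y_2}+\|\pz\pa_0(u_h,b)\|_{Y_1}+\|(I-\mathbb P^0)\pa_0V\|_{Y_1}\le C .
\end{equation}
Also $\mathbb P^0\pa_0V=\mathbb P^0(\LM V-\ep N)$, and $\|N\|_{Y_1}\le C_K$. Therefore $\|\pa_0V\|_{Y_1}\le C$. It follows that $\tn{\pa_0(u_h,b)}_1\le C$, so $\|\pa_0(u_h,b)\|_{L^\infty}\le C$ by \eqref{eq:emb}.

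The $r$ and $u_3$ components of $\LA V$ vanish, so \eqref{eq:stat} gives $|\pa_0(r,u_3)|\le C|\nabla V|+\ep C_K$. Since $|\nabla V|\le C\tn V_2$, the bound $Z\le C$ is now reduced to
\begin{equation}\label{eq:goal}
\|\pz(r,u_3)\|_{Y_2}\le C .
\end{equation}

\subsection{Dynamic estimates for the intermediate modes}\label{sec:ac}

Define
\[
X=\rho^{-1}B\cn,\qquad P=\frac{p(\rho)-p(1)}\ep,\qquad q=\mu P+b_3+\tfrac\delta2|b|^2,\qquad \kappa=\mu^2+\frac{|B|^2}{\rho p'} .
\]
The induction and continuity equations give $D_t(B/\rho)=Xu$, so $X$ commutes with $D_t$. We work with
\[
f=XP,\qquad g=B\cdot Xu,\qquad k=Xq,\qquad e=\ep D_tP=-\rho p'\,\nc u,\qquad d=Xe .
\]
The momentum equation is
\begin{equation}\label{eq:mom}
\delta\rho D_tu+\nabla q=B\cn b .
\end{equation}
We have the three identities
\begin{equation}\label{eq:three}
B\cdot D_tu=-\ep^{-1}f,\qquad \kappa e+\rho g=\delta D_tq,\qquad D_te=\delta^{-1}p'\Delta q+Q,
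\end{equation}
where $Q$ is a sum of coefficients times products of two components of $DV$. The first is the product of \eqref{eq:mom} with $B$. The second follows from $\rho g=\frac12D_t|B|^2+|B|^2\nc u$ and $|B|^2=1+2\delta(q-\mu P)$. The third follows from the divergence of \eqref{eq:mom}, which reads
\[
\rho D_t\nc u+\rho\operatorname{tr}(\nabla u)^2+\nabla r\cdot\ep D_tu+\delta^{-1}\Delta q=\operatorname{tr}(\nabla b)^2 .
\]
Applying $X$ to \eqref{eq:three} and to the definition of $e$ gives
\begin{equation}\label{eq:ac}
\begin{aligned}
D_tg+\ep^{-1}Xf&=R_1:=\delta(D_tb\cdot Xu-Xb\cdot D_tu),\\
\kappa D_tf+\ep^{-1}\rho Xg-\mu D_tk&=R_2:=-\ep^{-1}(eX\kappa+gX\rho),\\
D_tf-\ep^{-1}d&=0,\\
\mu^2D_td-\mu\ep^{-1}p'\Delta k&=R_3:=\mu\ep^{-1}[X,p'\Delta]q+\mu^2XQ .
\end{aligned}
\end{equation}
Each of $\rho$, $p'$, $\kappa$, $B$ and $B/\rho$ is a constant plus $\ep$ times a coefficient.

Since $X=\rho^{-1}(\pz+\delta b\cn)$, the assumption $Z\le K$ together with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:prod} gives
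\[
\|(XV,\ \delta D_tV,\ \nabla q,\ f,\ g,\ k,\ e)\|_{Y_2}+\|d\|_{Y_1}\le C_K .
\]
Hence $\|(R_1,R_2)\|_{Y_2}\le C_K$. Next, $\|XQ\|_{Y_1}\le C_K\|DV\|_{Y_2}^2\le C_K\mu^{-2}$. The function $\ep^{-1}[X,p'\Delta]q$ is a sum of terms $\phi_1\nabla\phi_2\nabla^2q$ and $\phi_1\nabla^2\phi_2\nabla q$, where the $\phi_i$ are coefficients. The $Y_1$ norm of each is at most $C_K\|\nabla\phi_2\|_{Y_2}\|\nabla q\|_{Y_2}\le C_K\mu^{-1}$. Thus $\|R_3\|_{Y_1}\le C_K$.

Put $(F,G,J,S)=(\Lambda_2f,\Lambda_2g,\Lambda_2k,\Lambda_1d)$. Apply $\Lambda_2$ to the first three equations of \eqref{eq:ac} and $\Lambda_1$ to the last. By \eqref{eq:comm}, all commutators are bounded by $C_K$ in $L^2$. Indeed, each factor $\ep^{-1}$ is cancelled by the factor $\ep$ in the variable part of $B/\rho$, $B$ or $p'$, and the same is true of $[\Lambda_2,\kappa]D_tf=\ep^{-1}[\Lambda_2,\kappa]d$. Since $\Lambda_2=|\nabla|\Lambda_1$, the following equations hold up to errors bounded by $C_K$ in $L^2$:
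\begin{align*}
D_tG&=-\ep^{-1}XF,& \kappa D_tF-\mu D_tJ&=-\ep^{-1}\rho XG,\\
D_tF&=\ep^{-1}|\nabla|S,& \mu^2D_tS&=-\mu\ep^{-1}p'|\nabla|J .
\end{align*}
Consider the indefinite energy
\[
\mathcal E=\frac12\int\Big(\rho G^2+\kappa F^2-2\mu FJ-\frac{\mu^2}{p'}S^2\Big).
\]
The functions $\nc u$ and $D_t(\rho,\kappa,p')$ are bounded by $C_K$. Therefore
\[
\frac{d\mathcal E}{dt}=-\frac1\ep\int B\cn(FG)-\frac\mu\ep\int J\,|\nabla|S+\frac\mu\ep\int S\,|\nabla|J+O(C_K)=O(C_K),
\]
because $\nc B=0$ and $|\nabla|$ is symmetric.

Both $k$ and $e$ are sums of coefficients times components of $\nabla V$. So \eqref{eq:step1} gives $\mu\|J\|_0+\mu\|S\|_0\le C$, with $C$ independent of $K$. Since $\mathcal E(0)\le C$, we obtain $\|F\|_0+\|G\|_0\le C$, and hence $\|(f,g)\|_{Y_2}\le C$. Finally $\|(f,g)-\pz(r,u_3)\|_{Y_2}\le\ep C_K$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:exist}.\qed

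\subsection{Estimates of higher norms}

\begin{lem}\label{lem:high}
Assume \eqref{eq:wp} and \eqref{eq:cond}. After decreasing $T$ and $\ep_0$, we have on $[0,T]$
\[
E_n\le C(1+\delta\mu^{-n}),\qquad E_{n-1}[\pt V]\le C\mu^{1-n},\qquad
\|\pt V\|_j+\delta^{-1}\|\cL V\|_j\le C\mu^{-j}\quad(0\le j\le n-1).
\]
\end{lem}

\begin{proof}
Note that $\delta\mu^{-n}=\ep\mu^{1-n}$. The first two bounds hold at $t=0$ by \eqref{eq:data}.

In the variables $(t/\ep,x,y,z)$ the operator $D$ is the gradient on a slab of thickness $T/\ep$. The Moser inequalities hold there uniformly if $\ep\le T$. By \eqref{eq:lip} they give
\[
\int_0^T\|[D^\alpha,\cA_i]\pa_iV\|_0^2\,dt\le C\int_0^TE_n^2\,dt,\qquad|\alpha|\le n .
\]
Then \eqref{eq:lin} yields $\sup E_n\le CE_n(0)+CT\sup E_n$. Choosing first $T$ small and then $\ep_0\le T$ proves the first bound.

If $\ep\mu^{1-n}\ge1$, the second bound follows from $E_{n-1}[\pt V]\le\ep^{-1}E_n$. Otherwise $E_n\le C$. In that case the Sobolev product estimates show that, for $|\alpha|\le n-1$, the function $D^\alpha\pt V$ solves the equation in \eqref{eq:lin} with $\|F\|_0\le CE_{n-1}[\pt V]$. Gronwall's inequality then gives the second bound.

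For $U=\pt V$ itself $|F|\le C|U|$, so $\|\pt V\|_0\le C$. Also $\|N\|_0\le C$ and $\|N\|_{n-1}\le C(1+E_n)\le C\mu^{1-n}$. By \eqref{eq:sys} the third bound holds for $j=0$ and $j=n-1$. The other cases follow by interpolation.
\end{proof}

With Lemma~\ref{lem:op}, this proves \eqref{eq:rA}. It also proves \eqref{eq:sob} for $j=n$. The remaining cases of \eqref{eq:sob} follow from \eqref{eq:L2} and \eqref{eq:rall}, which we prove next.

\section{Convergence Rate Estimates}\label{sec:rate}

\subsection{Estimates for the full solution}

System \eqref{eq:lim} consists of two-dimensional incompressible MHD and a linear symmetric hyperbolic system. By the standard local theory, $\pt^i\Vb$ is bounded in $H^{n-i}$ for $i\le2$ on a fixed interval $[0,T]$, uniformly in $\mu\le1$. Also $\cL\Vb=0$.

Let $G=\pt\Vb+\sum_{i\ge1}\cA_i(\Vb)|_{\ep=0}\,\pa_i\Vb$. By \eqref{eq:lim}, $G_{u_h}$ is a horizontal gradient, and
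\[
G_{u_3}=0,\qquad G_{b_h}=0,\qquad G_{b_3}=-(1+\mu^2)^{-1}\nch(\bar u_3\bar b_h),\qquad G_r=\mu G_{b_3}.
\]
Hence $G=\cL V_1$, where the only nonzero components of $V_1$ are $u_h=-\nabla_h\Delta_h^{-1}G_{b_3}$ and $b_3=-\Delta_h^{-1}\nch G_{u_h}$. We have $\|V_1\|_n+\|\pt V_1\|_{n-1}\le C$. So $\Vt=\Vb+\delta V_1$ is independent of $z$, and its residual satisfies
\begin{equation}\label{eq:res}
R:=\pt\Vt+N(\Vt)-\delta^{-1}\cL\Vt,\qquad\|R\|_{n-1}\le C\ep .
\end{equation}
Put $W=V-\Vt$. By \eqref{eq:data}, $\|W(0)\|_{n-1}\le C\ep$. Theorem~\ref{thm:pert} now gives \eqref{eq:L2}, without any use of \eqref{eq:cond}.

Now assume \eqref{eq:cond} and let $1\le j\le n-1$. With $\Omega_i=\cA_i(V)-\cA_i(\Vt)$, the function $W$ solves the equation in \eqref{eq:lin} with $F=-R-\sum_i\Omega_i\pa_i\Vt$. By \eqref{eq:lip}, both $\nabla\Omega_i$ and $DW$ are bounded in $L^\infty$. Moreover $\|\Omega_i\|_j\le C\|W\|_j$. This is immediate for $j=1$. For $j\ge2$ it follows from the Moser inequalities and $\|W\|_{L^\infty}\le C\min(1,\|W\|_2)$.

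Writing $\cA_i(V)=\cA_i(\Vt)+\Omega_i$, we obtain for spatial derivatives of order $|\alpha|\le j$
\[
\|[\nabla^\alpha,\cA_i(V)]\pa_iW\|_0\le C(\|DW\|_{j-1}+\|\Omega_i\|_j)\le C(\|W\|_j+\ep\|\pt W\|_{j-1}).
\]
By Lemma~\ref{lem:high}, $\|\pt W\|_{j-1}\le C\mu^{1-j}$. Since $\|F\|_j\le C(\ep+\|W\|_j)$, estimate \eqref{eq:lin} and Gronwall's inequality give $\|W\|_j\le C\ep\mu^{1-j}$. This proves \eqref{eq:rall}.

\subsection{Estimates for the modes other than shear waves}

If $j=1$ or $\mu\ge\frac12$, then \eqref{eq:rest} follows from \eqref{eq:rA} and \eqref{eq:rall}. So let $j\ge2$ and $\mu<\frac12$. We may lower $n$ to $j+1$. Put $\theta=\ep^{1/j}$, so that the hypothesis of \eqref{eq:rest} reads $\theta\le M\mu$. Lemma~\ref{lem:high} then gives $E_{j+1}\le C$, and hence $E_j[N]\le C$.

In this subsection $O(\cdot)$ refers to the $H^j$ norm, and $\langle U\rangle:=\|U\|_j+\|\pa_0U\|_{j-1}$. By Lemmas \ref{lem:op} and \ref{lem:high},
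\begin{equation}\label{eq:VA}
\langle V^A\rangle\le C\ep\mu^{1-j}\le C\theta,\qquad
\|V^A\|_{L^\infty}\le C\|\pz V^A\|_0^{1/2}\|\pz V^A\|_2^{1/2}\le C\ep .
\end{equation}
The second estimate uses $\az V^A=0$ and Agmon's inequality in two dimensions. Decompose $W=U+W^f+V^A$, where $U=\Pi W$ and $W^f=\Pi_fW$. We must show that $U$ and $W^f$ are $O(\ep)$.

\emph{The fast magnetosonic part.} Since $(\cL-\mu\pa_0)V=\delta N$,
\[
\cL^{j+1}V=\delta\mu^j\pa_0^j\pt V+\delta\sum_{i=0}^j\cL^i(\mu\pa_0)^{j-i}N .
\]
By Lemma~\ref{lem:high} the right side is at most $C\delta$ in $L^2$. As $\Pi_f\Vb=0$, Lemma~\ref{lem:op} gives $\|W^f\|_{j+1}\le C\delta$. Since $\pa_0W=\mu^{-1}\cL W+O(\ep)$, we also have
\begin{equation}\label{eq:Wf}
\|DW^f\|_j\le C\ep,\qquad\|\pa_0U\|_{j-1}\le C(\|U\|_j+\ep).
\end{equation}

\emph{The equation for $U$.} By \eqref{eq:Wf},
\[
N(V)-N(\Vt+V^A)=\sum_i\cA_i(V)\pa_iU+O(\ep+\|U\|_j).
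\]
Write $V^A=(0,v,w)$, where $v$ and $w$ are horizontal and divergence free. We use the Moser inequality
\begin{equation}\label{eq:moser}
\|f\nabla g\|_j\le C(\|f\|_{L^\infty}\|g\|_{j+1}+\|f\|_{j+1}\|g\|_{L^\infty}).
\end{equation}
By \eqref{eq:VA} and \eqref{eq:moser}, the terms of $N(\Vt+V^A)$ that are quadratic in $V^A$ are $O(\ep)$. Hence $N(\Vt+V^A)-N(\Vt)=\cB(\Vb,V^A)+O(\ep)$, where $\cB$ is the bilinear operator
\[
\cB(\Vb,V^A)=\begin{pmatrix}
v\cn\bar r\\
\bar r\,\pa_0v+\bar u\cn v+v\cn\bar u+\nabla(\bar b\cdot w)-\bar b\cn w-w\cn\bar b\\
\bar u\cn w+v\cn\bar b-\bar b\cn v-w\cn\bar u
\end{pmatrix}.
\]
Its vertical average vanishes.

Let $\Vb_\theta$ be the part of $\Vb$ with frequencies $|\xi|\le1/\theta$. Since $\Vb$ depends on only two spatial variables,
\[
\|\Vb-\Vb_\theta\|_{L^\infty}\le C\theta^j=C\ep,\qquad \|(\pt,\nabla)\Vb_\theta\|_{j+1}\le C/\theta .
\]
It follows that $\Pi\cB(\Vb-\Vb_\theta,V^A)=O(\ep)$. For the terms with spatial derivatives this is \eqref{eq:moser}. For the remaining term \eqref{eq:gain} supplies a factor $\mu$, and $\mu\pa_0v=\pz w+O(\delta)$, so \eqref{eq:moser} applies again. Therefore
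\begin{equation}\label{eq:U}
\pt U+\Pi\sum_i\cA_i(V)\pa_iU-\delta^{-1}\cL U=-\Pi\cB(\Vb_\theta,V^A)+O(\ep+\|U\|_j).
\end{equation}

\emph{Removal of the forcing.} The operators $\pz(\pm\pz-\cL)^{-1}$ have norm at most $2$ on the range of $(1-\az)\Pi$. Define $\cB_\pm=(\pm\pz-\cL)^{-1}\Pi\cB$. In the $r$, $u_3$ and $b_3$ components of $\cB$, the second argument is differentiated only in the term $\pz(\bar b\cdot w)$. So \eqref{eq:gain} gives
\begin{equation}\label{eq:bil}
\|\cB_\pm(\Phi,\Psi)\|_j\le C\|\Phi\|_{j+1}\langle\Psi\rangle\qquad\text{whenever }\pz\Phi=0,\ \Psi=\Psi^A .
\end{equation}
Set $\Xi=\delta\sum_\pm\cB_\pm(\Vb_\theta,\Pi_\pm V)$. Since $\pt\Pi_\pm V=\pm\delta^{-1}\pz\Pi_\pm V-\Pi_\pm N$,
\[
(\pt-\delta^{-1}\cL)\Xi=\Pi\cB(\Vb_\theta,V^A)+\delta\sum_\pm\big[\cB_\pm(\pt\Vb_\theta,\Pi_\pm V)-\cB_\pm(\Vb_\theta,\Pi_\pm N)\big].
\]
By \eqref{eq:bil} the last term is $O(\delta)$, because the factor $1/\theta$ from $\pt\Vb_\theta$ is cancelled by \eqref{eq:VA}. In the same way $\Xi$ and $D\Xi$ are $O(\delta)$.

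Thus $U+\Xi$ solves \eqref{eq:U} without the first term on the right side. It lies in the range of $\Pi$, so that projection drops out of its $H^j$ energy estimate. The commutators in that estimate are at most $C\|D(U+\Xi)\|_{j-1}\le C(\|U\|_j+\ep)$, by \eqref{eq:Wf}. Gronwall's inequality gives $\|U\|_j\le C\ep$. This proves \eqref{eq:rest} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Sharpness}\label{sec:sharp}

Every function $r_*(x,y)$ determines a steady solution $V_*$ of \eqref{eq:mhd} with $u=0$ and $q=0$, namely
\[
\rho_*=1+\ep r_*,\qquad B_*=\beta e_z,\qquad\beta=\big(1-2\mu^2(p(\rho_*)-p(1))\big)^{1/2}.
\]
If $r_*$ is bounded in every $C^k$, then $b_{*3}=-\mu r_*+O(\delta)$ in every $C^k$. So $V_*$ satisfies \eqref{eq:wp} for every $n$, as do its smooth $O(\delta)$ perturbations with $\nc b=0$.

\subsection{Phase mixing}

Take $r_*=\sin x$, and let $\Vt$ be obtained by adding to $V_*$ the components
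\[
\tilde u_2=\delta\cos z\cos\vartheta,\qquad\tilde b_2=-\delta\sqrt{\rho_*}\sin z\sin\vartheta,\qquad\vartheta=\frac{t\beta}{\delta\sqrt{\rho_*}} .
\]
The data are $V^0=\Vt(0)$. We have $\pa_x\vartheta=-t\mu^{-1}\omega(x)\cos x$, where $\omega\ge\frac14$ is bounded in every $C^k$. Hence $|\Vt|+|D\Vt|\le C$ on $[0,T]$. The only residual of $\Vt$ in \eqref{eq:mhd} is $\frac12\nabla\tilde b_2^2=O(\delta\ep)$, in the momentum equation. By Theorem~\ref{thm:pert}, $\|V-\Vt\|_0\le C\delta\ep$.

Let $\chi(x)\ge0$ be a nonzero smooth function supported where $\cos x\ge\frac12$, and put $\psi=\chi\cos z\cos\vartheta$ at $t=T$. The field $\psi e_y$ is horizontal, is divergence free and has zero vertical average. Therefore
\[
\int u_2^A\psi=\int u_2\psi\ge\delta\int\chi\cos^2z\cos^2\vartheta-C\delta\ep\ge c\,\delta,
\]
provided that $\ep$ is small and $\mu$ is less than some $\mu_0(T)>0$. On the other hand, $j$ integrations by parts in $x$ give $|\int u_2^A\psi|\le C\mu^j\|V^A\|_j$. This proves the first part of Theorem~\ref{thm:sharp} for $\mu<\mu_0$. For $\mu\ge\mu_0$ the lower bound already holds at $t=0$.\qed

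\subsection{Resonant absorption}

In the second example a smooth wave loses a fixed fraction of its energy to two thin layers. The layers are described by the following lemma. Its proof is a compactness argument of the kind used for limiting absorption principles, as in \cite{WZZ}. Put
\[
\varphi=1+\ep\sin x,\qquad s=\varphi^{-1}\sin x-i\Gamma .
\]

\begin{lem}\label{lem:ode}
For all sufficiently small $\ep,\Gamma>0$ the system
\begin{equation}\label{eq:ode}
\psi'=-sw-\sin^2x,\qquad w'=(\ep-s^{-1})\psi
\end{equation}
has a $2\pi$-periodic solution with $\|\psi\|_1+\|w\|_0\le C$ and $|\psi(0)|+|\psi(\pi)|\ge c$. The constants $c,C>0$ are absolute.
\end{lem}

\begin{proof}
Replace $\sin^2x$ by $\tau\sin^2x$, where $\tau\ge0$. Consider a sequence of periodic solutions, bounded in $H^1\times L^2$, along which $\ep,\Gamma\to0$ and $\tau$ converges.

The functions $\psi$ are bounded in $C^{1/2}$. So near $x_0\in\{0,\pi\}$,
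\begin{equation}\label{eq:near}
w'=-\frac{\psi(x_0)}{(x-x_0)\cos x_0-i\Gamma}+O(|x-x_0|^{-1/2}).
\end{equation}
Hence $|w|\le C(1+|\log|\sin x||)$, and $w'$ is locally bounded away from $0$ and $\pi$. A subsequence of the $w$ therefore converges in $L^2$, and by the first equation a further subsequence of the $\psi$ converges in $H^1$. Away from $0$ and $\pi$ the limit satisfies
\begin{equation}\label{eq:ode0}
\psi'=-\sin x\,(w+\tau\sin x),\qquad w'=-\psi/\sin x .
\end{equation}
If the limit has $\psi(0)=\psi(\pi)=0$, then $\psi/\sin x$ is integrable. Integrating \eqref{eq:near} over intervals centered at $x_0$ then shows that the limit $w$ is continuous. We will also use the identity
\begin{equation}\label{eq:flux}
(\bar\psi w)'=-\bar s|w|^2-s^{-1}|\psi|^2+\ep|\psi|^2-\tau w\sin^2x,
\end{equation}
in which bars denote complex conjugates.

Suppose first that $\tau\to0$. The imaginary part of the integral of \eqref{eq:flux} gives $\int\Gamma|s|^{-2}|\psi|^2\to0$, so in the limit $\psi(0)=\psi(\pi)=0$. Integrating the limiting form of \eqref{eq:flux} separately over $(0,\pi)$ and $(-\pi,0)$ then gives $\psi=w=0$. Since the convergence is strong, there is no such sequence of norm one. Thus $\|\psi\|_1+\|w\|_0\le C\tau$ for all small $\ep,\Gamma$. In particular the homogeneous periodic problem has only the zero solution, so \eqref{eq:ode} has a periodic solution.

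Now suppose that the lower bound fails. We obtain a continuous solution of \eqref{eq:ode0} with $\tau=1$ and $\psi(0)=\psi(\pi)=0$. Taking real parts, we may assume that it is real. Near $0$ the equations give $\psi=O(x^2)$ and $w=w(0)+O(x^2)$.

If $w(0)\ge0$, then $w+\sin x>0$ for small $x>0$. There $\psi$ is negative and decreasing, and $w$ is positive and increasing. By \eqref{eq:ode0} these properties persist on $(0,\pi)$, which contradicts $\psi(\pi)=0$. If $w(0)<0$, the same argument applies to $(-\psi(-x),-w(-x))$, which also solves \eqref{eq:ode0}.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:sharp}]
Along the given sequence $\mu/\ep^2\to0$. Put
\[
\sigma=\ep\mu^{-1/2}\to\infty,\qquad\Gamma=2\sigma\mu=o(\ep^2),\qquad\gamma=\eta\,\Gamma^{1/2},\qquad\zeta=i+\sigma\delta=i+\tfrac12\ep\Gamma,
\]
where $\eta\in(0,1)$ is an absolute constant chosen below. Take
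\[
r_*=\varphi^{-1}(\sin x+\gamma\sin^2x\cos y),\qquad
V^0=V_*+2\delta\operatorname{Re}\big[e^{iz}(0,\ \varphi e_x,\ \varphi e_x+i\varphi'e_z)\big].
\]
Then $\nc b^0=0$. Suppose that along a subsequence the solutions satisfy \eqref{eq:lip} on $[0,T]$. In the rest of the proof, error terms are measured in $L^2$.

\emph{Reduction to a linear problem.} Theorem~\ref{thm:pert} gives $V-V_*=O(\delta)$. As in Lemma~\ref{lem:high}, $\pt V=O(1)$, so $\nch u_h=O(\delta)$. Insert these bounds and \eqref{eq:lip} into \eqref{eq:mom}, the induction equation and the second identity in \eqref{eq:three}. Since $\mu^2\le\delta$, this gives
\begin{gather*}
\delta\rho_*\pt u_h-\beta\pz b_h+\nabla_hq=O(\delta^2),\qquad\delta\pt b_h-\beta\pz u_h=O(\delta^2),\\
\delta\pt q+\beta^2\nch u_h+\mu^2\rho_*p'(\rho_*)\nc u=O(\delta^2).
\end{gather*}
Let $\Psi(t,x,y)$ be the coefficient of $e^{iz}$ in $\delta^{-1}(u_h,b_h,q)$. Then $\Psi=O(1)$, and $\Psi(0)=\Psi_0+o(1)$ with $\Psi_0=(\varphi e_x,\varphi e_x,i\varphi')$. The coefficient of $e^{iz}$ in $\nc u$ is $O(\delta)$, and $|\beta-1|\le C\delta$. Hence
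\[
\delta A_*\pt\Psi+\mathcal S\Psi=O(\delta),
\]
where $A_*(u,b,q)=(\rho_*u,b,q)$ and $\mathcal S(u,b,q)=(\nabla_hq-ib,\,-iu,\,\nch u)$.

Put $\cT=\zeta A_*+\mathcal S$ and $\Psi_\sigma=\sigma\int_0^Te^{-\zeta t/\delta}\Psi\,dt$. Integration by parts in time gives
\begin{equation}\label{eq:lap}
\cT\Psi_\sigma=\sigma\delta\,(A_*\Psi_0+o(1)).
\end{equation}
Since $\mathcal S$ is skew-adjoint, $\|\cT\Phi\|_0\ge\frac12\sigma\delta\|\Phi\|_0$ for all $\Phi\in H^1$. Moreover, the induction equation and \eqref{eq:lip} give $|\pz u_h|\le C\mu$ pointwise. So the $u_2$ component of $\Psi_\sigma$ satisfies
\begin{equation}\label{eq:sup}
\|(\Psi_\sigma)_{u_2}\|_{L^\infty}\le C\mu/\delta=C/\ep .
\end{equation}

\emph{An approximate solution of \eqref{eq:lap}.} Direct calculation gives
\[
\cT\Psi_0=\sigma\delta A_*\Psi_0+(i\ep\gamma\sin^2x\cos y\,e_x,\,0,\,0).
\]
With $(\psi,w)$ from Lemma~\ref{lem:ode}, let
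\[
v=(w\cos y,\ s^{-1}\psi\sin y),\qquad\Psi_1=(v,\ i\zeta^{-1}v,\ i\ep\psi\cos y).
\]
Then $\|v\sin x\|_0\le C$ and $\|v\|_0\le C\Gamma^{-1/2}$. By \eqref{eq:ode},
\[
\cT\Psi_1=\big(-i\ep\sin^2x\cos y\,e_x+(\zeta\rho_*+\zeta^{-1}-i\ep s)v,\ \ 0,\ \ i\sigma\delta\ep\psi\cos y\big).
\]
Here $|\zeta\rho_*+\zeta^{-1}-i\ep s|\le C\ep(\gamma\sin^2x+\ep\Gamma)$. Since $\ep\gamma^2=2\eta^2\sigma\delta$, it follows that
\[
\|\cT(\Psi_0+\gamma\Psi_1)-\sigma\delta A_*\Psi_0\|_0\le C\sigma\delta(\eta^2+\ep),
\]
with an absolute constant. Comparison with \eqref{eq:lap} gives
\[
\|\Psi_\sigma-\Psi_0-\gamma\Psi_1\|_0\le C_1\eta^2+o(1),
\]
where $C_1$ is absolute.

\emph{Concentration.} By Lemma~\ref{lem:ode}, $|\psi/s|\ge c/\Gamma$ on one of the strips $|x|\le\Gamma$ and $|x-\pi|\le\Gamma$. On that strip the $u_2$ component of $\Psi_0+\gamma\Psi_1$, which is $\gamma s^{-1}\psi\sin y$, has $L^2$ norm at least $c_1\eta$, where $c_1>0$ is absolute. Fix $\eta\le c_1/(2C_1)$. Then $(\Psi_\sigma)_{u_2}$ eventually has $L^2$ norm at least $c_1\eta/4$ on a set of area $4\pi\Gamma$. By \eqref{eq:sup} this forces $\Gamma\ge c\,\ep^2$, which contradicts $\Gamma=o(\ep^2)$.
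\end{proof}

\appendix
\section{A Perturbation Theorem}

The following estimate is obtained by the relative energy method \cite{Da79}. Its constant is independent of the parameters and of all norms of $V$.

\begin{thm}\label{thm:pert}
Let $\Vt$ be $C^1$ on $[0,T]\times\mT^3$, with $\nc\tilde b=0$, $\frac12\le\tilde\rho\le2$ and $|\Vt|+|D\Vt|\le K$. Let $R$ be its residual, defined as in \eqref{eq:res}. Let $V$ be a classical or weak solution of the kind described in the first part of Theorem~\ref{thm:main}. Then
\[
\|(V-\Vt)(t)\|_0\le C(K,T)\Big(\|(V-\Vt)(0)\|_0+\int_0^t\|R\|_0\Big).
\]
\end{thm}

\begin{proof}
Let $\Theta''(\rho)=p'(\rho)/\rho$, and write $\phi(\rho|\tilde\rho)=\phi(\rho)-\phi(\tilde\rho)-\phi'(\tilde\rho)(\rho-\tilde\rho)$. Put $v=u-\tilde u$, $w=b-\tilde b$ and $\tilde\jmath=\nabla\times\tilde b$. The quantity
\[
\mathcal H=\int\Big(\tfrac12\rho|v|^2+\tfrac12|w|^2+\ep^{-2}\Theta(\rho|\tilde\rho)\Big)
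\]
is comparable to $\|V-\Vt\|_0^2$. For a classical solution, differentiation and integration by parts give
\begin{align*}
\frac{d\mathcal H}{dt}={}&\int\Big[(w\otimes w-\rho\,v\otimes v):\nabla\tilde u-\big(\ep^{-2}p(\rho|\tilde\rho)+\tfrac12|w|^2\big)\nc\tilde u+(\tilde\jmath\times w)\cdot v\Big]\\
&-\int\Big[\frac{\rho-\tilde\rho}{\delta\tilde\rho}(\tilde\jmath\times\tilde B)\cdot v+(r-\tilde r)R_r+\frac\rho{\tilde\rho}\,v\cdot R_u+w\cdot R_b\Big].
\end{align*}
By the momentum equation for $\Vt$, the integrand on the second line equals
\[
(r-\tilde r)\,v\cdot\big(\pa_0\tilde u+\ep\tilde u\cn\tilde u+\Theta''(\tilde\rho)\nabla\tilde r\big)+(V-\Vt)\cdot R .
\]
Hence $\mathcal H'\le C_K\mathcal H+C\|R\|_0\mathcal H^{1/2}$, and Gronwall's inequality gives the result.

For a weak solution, test the equations for $\rho$, $\rho u$ and $b$ against $\ep^{-2}\Theta'(\tilde\rho)-\frac12|\tilde u|^2$, $\tilde u$ and $\tilde b$, and subtract the results from the energy inequality. This bounds $\mathcal H(t)-\mathcal H(0)$ by the time integral of a functional that contains no derivative of $V$. That functional agrees with the expression for $d\mathcal H/dt$ above at every smooth state with $\nc b=0$, since such a state is the initial value of a classical solution. By mollification the two agree at bounded states as well. The integral form of Gronwall's inequality finishes the proof.
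\end{proof}

\section{Calculus Inequalities for the Weighted Norms}

\begin{lem}\label{lem:calc}
Uniformly in $0<\mu\le1$,
\begin{gather}
\|\hat f\|_{\ell^1}\le C\tn f_1,\qquad\|\widehat{\nabla f}\|_{\ell^1}\le C\tn f_2,\label{eq:emb}\\
\|af\|_{Y_k}\le C\|a\|_{Y_2}\|f\|_{Y_k},\qquad k=1,2,\label{eq:prod}\\
\|[\Lambda_2,a]f\|_0+\|[\Lambda_1,a]\nabla f\|_0\le C\tn a_2\|f\|_{Y_1}.\label{eq:comm}
\end{gather}
If $\phi$ is smooth, then $\|\phi(V)\|_{Y_2}$ is bounded in terms of $\|V\|_{Y_2}$, and $\tn{\phi(V)}_2$ is bounded in terms of $\tn V_2$.
\end{lem}

\begin{proof}
The derivative of $\log m_k$ with respect to $\log|\xi|$ lies between $k-\frac14$ and $k+\frac14$. Also $m_k\ge\frac12|\xi|^{k-1/4}$ on $\mathbb Z^3$. Put $\lambda(\xi)=(1+\mu|\xi|)^{1/3}$. We first record two estimates:
\begin{equation}\label{eq:two}
\sup_{\xi_3}\sum_{\xi_h}\frac1{\lambda^2(1+m_1)^2}\le C,\qquad
\sum_{\xi_3}\big\|\lambda(1+m_k)\hat f\big\|_{\ell^2(\xi_h)}\le C\tn f_k .
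\end{equation}
The first sum is at most
\[
C+C\int_1^\infty(t^{-3/2}+\mu^{1/2}t^{-1/2})(1+\mu t)^{-2/3}\,dt\le C .
\]
For the second, apply the Cauchy--Schwarz inequality with the weight $(1+|\xi_3|)^{2/3}$. Then use $(1+|\xi_3|)^{2/3}\lambda\le1+|\xi_3|+\mu|\xi|$ and the bound $m_k\le|\xi|^k$, which holds when $\mu|\xi|\ge1$. Together the two estimates give \eqref{eq:emb}.

Let $\zeta$ and $\eta$ be the frequencies of $a$ and $f$. We have
\[
1+m_k(\zeta+\eta)\le C(1+m_k(\eta))+C(1+m_2(\zeta))(1+|\eta|)^{k-2}.
\]
Since $\frac74>\frac32$, we also have $\|\hat a\|_{\ell^1}\le C\|a\|_{Y_2}$ and $\|(1+|\eta|)^{k-2}\hat f\|_{\ell^1}\le C\|f\|_{Y_k}$. Young's inequality gives \eqref{eq:prod}.

The commutators in \eqref{eq:comm} have the bilinear symbols $m_2(\zeta+\eta)-m_2(\eta)$ and $i(m_1(\zeta+\eta)-m_1(\eta))\eta$. Where $|\zeta|\le|\eta|$ both are bounded by $C|\zeta|m_1(\eta)$, and \eqref{eq:emb} applies. Where $|\zeta|>|\eta|$ both are bounded by $Cm_2(\zeta)\le Cm_2(\zeta)\lambda(\zeta)/\lambda(\eta)$. By Young's inequality in mixed norms and \eqref{eq:two}, that region contributes at most
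\[
C\|\lambda m_2\hat a\|_{\ell^1(\xi_3;\ell^2(\xi_h))}\,\|\hat f/\lambda\|_{\ell^2(\xi_3;\ell^1(\xi_h))}\le C\tn a_2\|f\|_{Y_1}.
\]

Finally let $\Delta_j$ and $S_j$ be the Littlewood--Paley blocks and their partial sums. Write $\phi(V)=[\phi(V)-\phi(S_jV)]+\phi(S_jV)$ and apply the Moser inequality to the last term. For $j\ge1$, with constants depending on $\|V\|_{L^\infty}$, this gives
\[
\|\Delta_j\phi(V)\|_0\le C\big(\|V-S_jV\|_0+2^{-3j}\|S_jV\|_3\big)\le C\sum_i\min(1,2^{3(i-j)})\|\Delta_iV\|_0 .
\]
The growth exponent of $m_2$ lies in $[\frac74,\frac94]\subset(0,3)$, so Schur's test gives the bound in $Y_2$. The bound for $\tn{\phi(V)}_2$ follows from \eqref{eq:prod} applied to $\phi'(V)\pz V$ and the Moser inequality in $H^3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK82} G. Browning and H.-O. Kreiss, Problems with different time scales for nonlinear partial differential equations, SIAM J. Appl. Math. 42 (1982), 704--718.
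\bibitem{CH74} L. Chen and A. Hasegawa, Plasma heating by spatial resonance of Alfv\'en wave, Phys. Fluids 17 (1974), 1399--1403.
\bibitem{Ch14} B. Cheng, Improved accuracy of incompressible approximation of compressible Euler equations, SIAM J. Math. Anal. 46 (2014), 3838--3864.
\bibitem{CJS18} B. Cheng, Q. Ju and S. Schochet, Three-scale singular limits of evolutionary PDEs, Arch. Ration. Mech. Anal. 229 (2018), 601--625.
\bibitem{CJS21} B. Cheng, Q. Ju and S. Schochet, Convergence rate estimates for the low Mach and Alfv\'en number three-scale singular limit of compressible ideal magnetohydrodynamics, ESAIM Math. Model. Numer. Anal. 55 (2021), S733--S759; arXiv:1903.05816.
\bibitem{Da79} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979), 167--179.
\bibitem{DDM} V. Duch\^ene, A. Duran and K. Msheik, Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems, arXiv:2606.01913.
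\bibitem{HP83} J. Heyvaerts and E. R. Priest, Coronal heating by phase-mixed shear Alfv\'en waves, Astron. Astrophys. 117 (1983), 220--234.
\bibitem{KM81} S. Klainerman and A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, Comm. Pure Appl. Math. 34 (1981), 481--524.
\bibitem{Ma84} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{SX20} S. Schochet and X. Xu, Moderately fast three-scale singular limits, SIAM J. Math. Anal. 52 (2020), 3444--3462.
\bibitem{SX22} S. Schochet and X. Xu, Toward uniform existence and convergence theorems for three-scale systems of hyperbolic PDEs with general initial data, Comm. Partial Differential Equations 47 (2022), 2401--2443.
\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, Int. Math. Res. Not. (2001), 299--328.
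\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, Linear inviscid damping and vorticity depletion for shear flows, Ann. PDE 5 (2019); arXiv:1704.00428.
\end{thebibliography}
\end{document}
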